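\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Alt}{\mathop{\mathrm{Alt}}}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}}
\newcommand{\Aut}{\mathop{\mathrm{Aut}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\mathop{\mathrm{Hom}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}
\def\case#1{\smallskip\noindent\textsc{Case #1. }}
\begin{document}

\title[Coprime orbit lengths]{Coprime orbit lengths for linear groups that need not be completely reducible}
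\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20C20, 20H30, 20D40, 12F10}
\keywords{coprime orbit lengths; coprime factorizations; primitive elements; Golay code}

\begin{abstract}
Let a finite group act linearly on a vector space of characteristic $p$, and let $a$ and $b$ be vectors whose orbits have coprime lengths $m$ and $n$. Dolfi, Guralnick, Praeger and Spiga proved that the orbit of $a+b$ has length $mn$ if the action is completely reducible. We determine exactly when this hypothesis can be dropped. Say $p\nmid m$, and let $p^e$ be the $p$-part of $n$. The conclusion holds for all groups and all modules if and only if $m$ is coprime to $|\mathrm{GL}_e(p)|$ and we do not have $p=2$, $253\mid m$ and $24\mid n$. The last exception comes from the binary Golay code.

As an application, we find all triples $(p,m,n)$ for which, in characteristic $p$, a sum of separable elements of coprime degrees $m$ and $n$ always has degree $mn$. This problem goes back to Kaplansky and Isaacs.
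\end{abstract}
\maketitle

\section{Introduction}\label{introduction}
\subsection{Coprime orbits in arbitrary modules}
This paper is about the orbit of a sum of two vectors under a finite linear group. Navarro asked whether a completely reducible module with orbits of coprime lengths $m$ and $n$ must have an orbit of length $mn$. Dolfi, Guralnick, Praeger and Spiga answered this as follows.

\begin{theorem}[{\cite[Theorems~1.1 and~1.2]{DGPS}}]\label{known}
Let $H$ be a finite group, $V$ a $kH$-module, and $a,b\in V$ vectors whose $H$-orbits have coprime lengths.
\begin{enumerate}
\item[(a)] If $V$ is completely reducible, then $\cent H{a+b}=\cent Ha\cap\cent Hb$.
\item[(b)] If $V$ is irreducible and non-trivial, then $a=0$ or $b=0$.
\end{enumerate}
\end{theorem}

They also showed by examples that~(a) can fail in other modules. For general modules, Isaacs~\cite{Isaacs} had obtained sufficient conditions in terms of $m$, $n$ and the characteristic $p$ of $k$. For instance, the conclusion holds if $p\nmid mn$ and $p>\min\{m,n\}$. Our aim is to find the exact condition.

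\begin{definition}\label{def}{\rm
Let $p$ be a prime, let $m$ and $n$ be coprime positive integers with $p\nmid m$, and let $p^e$ be the largest power of $p$ dividing $n$. We call $(p,m,n)$ \emph{exceptional} if one of the following holds:
\begin{enumerate}
\item[(E1)] $m$ is not coprime to $(p-1)(p^2-1)\cdots(p^e-1)$, that is, to $|\GL_e(p)|$;
\item[(E2)] $p=2$, $253$ divides $m$, and $24$ divides $n$.
\end{enumerate}}
\end{definition}

Our first main result removes complete reducibility outside these two situations. Inside them, it requires complete reducibility for only one of the two vectors.

\begin{theorem}\label{main}
Let $k$ be a field of characteristic $p\geq0$, let $H$ be a finite group and let $V$ be any $kH$-module. Let $a,b\in V$ have $H$-orbits of coprime lengths $m$ and $n$, labelled so that $p\nmid m$. Assume that either
\begin{enumerate}
\item[(a)] the submodule generated by $b$ is completely reducible; or
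\item[(b)] $p>0$ and $(p,m,n)$ is not exceptional.
\end{enumerate}
Then $\cent H{a+b}=\cent Ha\cap\cent Hb$, and the $H$-orbit of $a+b$ has length $mn$.
\end{theorem}

Part~(a) contains Theorem~\ref{known}~(a). Part~(b) applies whenever $p\nmid mn$, however small $p$ is, and also in many cases where $p$ divides $n$. Our second main result says that~(b) is best possible for every single triple, even for Navarro's weaker conclusion.

\begin{theorem}\label{sharp}
If $(p,m,n)$ is exceptional, then there are a finite group $H$ and a finite $\mathbb F_pH$-module having orbits of lengths $m$ and $n$, in which every orbit has length less than $mn$.
\end{theorem}

Since $253$ is coprime to $|\GL_3(2)|=168$, condition~(E2) is not covered by~(E1). It arises from the action of $\PSL_2(23)$ on the cosets of the binary Golay code.

Part~(a) of Theorem~\ref{main} is a short deduction from Theorem~\ref{known}~(b). For part~(b) we show that a minimal counterexample is an affine action. If it contains translations, then~(E1) holds. If not, we reduce to a simple group with a factorization by subgroups of coprime indices. These factorizations are listed in~\cite{DGPS}, using the Classification of the Finite Simple Groups. A variant of the duality argument of~\cite{DGPS} eliminates most of them. Those that remain include infinite families where the relevant modules do exist, and we exclude these by counting points in orbits.

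We use coprimality throughout, and we have not been able to settle the following question, in which it is weakened.

\begin{problem}
Does Theorem~\ref{known} remain true if one assumes only that $H=\cent Ha\cent Hb$?
\end{problem}

\subsection{Sums in separable field extensions}
Let $\alpha$ and $\beta$ be separable over a field $F$, of coprime degrees $m$ and $n$. Kaplansky and Isaacs studied when $\alpha+\beta$ generates $F(\alpha,\beta)$; see~\cite[Section~2]{CS} for the history. Isaacs~\cite{Isaacs} proved that this can fail only in characteristic $p>0$, with $p\mid mn$ or $p<\min\{m,n\}$. Divi\v s later halved this bound (see the last section of~\cite{Sze}). Related criteria, which assume only $[F(\alpha,\beta):F]=mn$, are due to Browkin, Divi\v s and Schinzel~\cite{BDS}. For coprime degrees we obtain the complete answer.

\begin{corollary}\label{fields}
Let $p$ be a prime and let $m,n$ be coprime positive integers with $p\nmid m$. The following are equivalent.
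\begin{enumerate}
\item[(a)] $F(\alpha+\beta)=F(\alpha,\beta)$ for every field $F$ of characteristic $p$ and all separable elements $\alpha,\beta$ of degrees $m,n$ over $F$.
\item[(b)] The triple $(p,m,n)$ is not exceptional.
\end{enumerate}
\end{corollary}

\subsection{Structure of the paper}
Section~\ref{seceasy} contains the proofs of Theorem~\ref{main}~(a) and Theorem~\ref{sharp}, and the deduction of Corollary~\ref{fields}. Theorem~\ref{main}~(b) is reduced to almost simple groups in Section~\ref{secred}. The alternating and classical groups are narrowed down in Section~\ref{secfact}, and the proof is finished in Section~\ref{secend}. The list of coprime factorizations that we use is in Section~\ref{sectable}.

\section{Proofs of Theorems~\ref{main}~(a) and~\ref{sharp} and Corollary~\ref{fields}}\label{seceasy}

We also write $G_x$ for the stabilizer of $x$ in $G$. Two facts are used without comment. A finite group is the product of any two subgroups of coprime indices. The length of an orbit of a subnormal subgroup divides the length of the orbit of the whole group that contains it.

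In the setting of Theorem~\ref{main}, put $A=H_a$, $B=H_b$ and $C=H_{a+b}$. Then $|H:A\cap B|=mn$ and
\begin{equation}\label{basic}
a^c-a=b-b^c\qquad\text{for all }c\in C.
\end{equation}
So the conclusion of the theorem is equivalent to $C\leq A$.

\begin{proof}[Proof of Theorem~\ref{main}~(a)]
Let $W$ be the submodule generated by $b$, and let $A_1$ be the stabilizer of $a+W$. By~\eqref{basic}, $C\leq A_1$. The $A_1$-orbit of $a$ has length dividing $m$, so we may form its average $\bar a$. The vector $a-\bar a$ lies in $W$ and is fixed by $A$.

Write $W$ as a direct sum of irreducible submodules. In each summand, $b$ has a non-zero component with orbit length dividing $n$, and the component of $a-\bar a$ has orbit length dividing $m$. By Theorem~\ref{known}~(b), the latter component is zero in every non-trivial summand. Thus $H$ fixes $a-\bar a$. Hence $A_1$ fixes $a$, and $C\leq A$.
\end{proof}

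The first of the next two examples extends~\cite[Example~3.1]{DGPS}.

\begin{example}\label{exa1}{\rm
Let $r$ be a prime dividing $p^f-1$, with $f\geq 1$. Let $H_0$ be the group of maps $(x,t)\mapsto(\zeta x+ty,t)$ on $V_0=\mathbb F_{p^f}\oplus\mathbb F_p$, where $y,\zeta\in\mathbb F_{p^f}$ and $\zeta^r=1$. The orbits of $a_0=(1,0)$ and $b_0=(0,1)$ have lengths $m_0=r$ and $n_0=p^f$. Every orbit has length at most $p^f<m_0n_0$.}
\end{example}

\begin{example}\label{exa2}{\rm
The group $H_0=\PSL_2(23)$, permuting the $24$ points of the projective line, preserves an extended binary Golay code $\mathcal G$. Let $V_0=\mathbb F_2^{24}/\mathcal G$. The image $b_0$ of a basis vector has an orbit of length $n_0=24$. The vectors of even weight give a submodule $U$ of order $2^{11}$, which is irreducible because $2$ has order $11$ modulo $23$.

Let $D$ be a dihedral subgroup of order $24$; it is maximal in $H_0$. Its normal subgroup of order $3$ fixes a non-zero vector of $U$, as $2^{11}\not\equiv1\pmod3$. The quotient is a $2$-group, so $D$ fixes some $a_0\in U\setminus\{0\}$. The orbit of $a_0$ has length $m_0=253$. But $|V_0|=4096<6072=m_0n_0$.}
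\end{example}

\begin{proof}[Proof of Theorem~\ref{sharp}]
One of the two examples has $m_0\mid m$ and $n_0\mid n$. Let $Z_1$ and $Z_2$ be cyclic of orders $m/m_0$ and $n/n_0$, and let $H_0\times Z_1\times Z_2$ act componentwise on $V_0\oplus\mathbb F_pZ_1\oplus\mathbb F_pZ_2$. The orbits of $(a_0,1,0)$ and $(b_0,0,1)$ have lengths $m$ and $n$. Every orbit has length less than $m_0n_0|Z_1||Z_2|=mn$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fields}]
If~(b) holds, apply Theorem~\ref{main}~(b) to the Galois group of the normal closure of $F(\alpha,\beta)$, acting on that closure. If~(b) fails, take $H$ and the module $V$ from Theorem~\ref{sharp}. Let $L$ be the field of fractions of the symmetric algebra of $V$, and let $F$ be the fixed field of $H$. Then $L/F$ is Galois, and the degree over $F$ of an element of $V$ is its orbit length. So~(a) fails.
\end{proof}

\section{Reduction to almost simple groups}\label{secred}

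From now on $k$ is algebraically closed of characteristic $p>0$; extending scalars does not affect Theorem~\ref{main}~(b). If $(p,m,n)$ is not exceptional, then neither is $(p,m',n')$ for $m'\mid m$ and $n'\mid n$. If in addition $p\mid n$, then \emph{$m$ is odd}: for $p=2$ this is clear, and otherwise $m$ is coprime to $p-1$.

An \emph{affine $G$-space} over a $kG$-module $S$ is a $G$-invariant coset $E$ of $S$ in some larger $kG$-module. If $W$ is a submodule of $S$, then $E/W$ is an affine $G$-space over $S/W$.

\begin{lemma}\label{affine}
Let $T$ be a finite group, let $S\neq0$ be a completely reducible $kT$-module with $\cent ST=0$, and let $E$ be an affine $T$-space over $S$. Let $X\subseteq S$ and $Y\subseteq E$ be $T$-invariant sets such that $S$ is spanned by $X$, and also by the differences of elements of $Y$. Suppose that the orbit lengths of $T$ on $X$ divide $m$ and those on $Y$ divide $n$, where $m,n$ are coprime. Then:
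\begin{enumerate}
\item[(a)] no non-zero vector of $S$ has orbit length dividing $n$;
\item[(b)] $T$ has no fixed point in $E/W$ for any maximal submodule $W$ of $S$, and $p$ divides the length of every $T$-orbit on $E$;
\item[(c)] an affine transformation of $E$ commuting with $T$ is the identity.
\end{enumerate}
\end{lemma}
\begin{proof}
Every irreducible quotient of $S$ is non-trivial and contains a non-zero image of an element of $X$. So~(a) follows from Theorem~\ref{known}~(b).

If $o\in E/W$ were fixed, then for some $y\in Y$ the vector $(y+W)-o$ would be non-zero, with orbit length dividing $n$. Since $S/W$ embeds in $S$, this contradicts~(a). An orbit of length prime to $p$ would give a fixed point by averaging. This proves~(b).

If $z$ commutes with $T$ and $y\in Y$, then $T_y$ fixes $y^z-y$. By~(a), $z$ fixes $Y$ pointwise, which gives~(c).
\end{proof}

\begin{proposition}\label{reduction}
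Suppose that Theorem~\ref{main}~(b) is false. Then there are a non-exceptional triple $(p,m,n)$, an almost simple group $G$ with socle $T$, a $kG$-module $S$, an affine $G$-space $E$ over $S$, and $G$-invariant sets $X\subseteq S$ and $Y\subseteq E$, with the following properties.
\begin{enumerate}
\item[(i)] The hypotheses of Lemma~\ref{affine} hold for $T$.
\item[(ii)] $X$ is a single $G$-orbit, of length dividing $m$.
\item[(iii)] $u+v=u'+v'$ for some $u,u'\in X$ and $v,v'\in Y$ with $u\neq u'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take a counterexample $(H,V,a,b)$ with $mn$ minimal. We first claim that
\begin{equation}\label{descent}
\text{if $W$ is a submodule and $C$ fixes $a+W$ and $b+W$, then so does $H$.}
\end{equation}
Let $A_1$ and $B_1$ be the stabilizers of the two cosets, and let $H_1=A_1\cap B_1$. As $H=AB$, we have $A_1=AH_1$ and $B_1=BH_1$. So the $H_1$-orbits of $a$ and $b$ have lengths $|A_1:A|$ and $|B_1:B|$, which divide $m$ and $n$. Since $C\leq H_1$, the group $H_1$ is again a counterexample. Minimality gives $A_1=B_1=H$.

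Let $I_a$ and $I_b$ be the submodules spanned by the vectors $a^h-a$ and by the vectors $b^h-b$, for $h\in H$. By~\eqref{basic}, we may apply~\eqref{descent} to $W=I_a\cap I_b$. Hence $I_a=I_b$, and this module $I$ is non-zero. Subtracting from $a$ the average of its orbit, we may assume that $a$ generates $I$ and that its orbit has sum zero.

Let $W$ be a maximal submodule of $I$. Then $H$ does not fix $a+W$, since $p\nmid m$ and $a\notin W$. By~\eqref{descent}, $C$ does not fix both $a+W$ and $b+W$, so $V/W$ is again a counterexample. Thus we may assume that $S=I$ is irreducible and non-trivial. Put $E=b+S$, $X=a^H$ and $Y=b^H$. We may assume that $H$ is faithful on $E$. By Lemma~\ref{affine}, $p\mid n$.

Suppose that $K=\cent HS$ is non-trivial. It acts on $E$ by translations, so it is $H$-isomorphic to an additive subgroup of $S$, which spans $S$. It is semiregular on $Y$, so it is elementary abelian of order $p^f$ with $f\leq e$. Now $H/K$ acts faithfully on $K$, and $K\leq A$. So $m>1$ divides $|\GL_f(p)|$ and~(E1) holds, a contradiction. Therefore $H$ is faithful on $S$.

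Let $N=T_1\times\cdots\times T_s$ be a minimal normal subgroup of $H$, with each $T_i$ simple. By Clifford's theorem, $S$ is completely reducible for $N$ and for each $T_i$, and $\cent SN=0$. Put $S_i=[S,T_i]$ and $E_i=E/\cent S{T_i}$. Then $E_i$ is an affine space over $S/\cent S{T_i}\cong S_i$. Lemma~\ref{affine} applies to $T_i$, $E_i$ and the images $X_i,Y_i$ of $X,Y$. In particular $T_i$ is non-trivial on both $X_i$ and $Y_i$, so it does not have prime order. By Lemma~\ref{affine}~(c), $\cent H{T_i}$ acts trivially on $E_i$.

It follows that $S=S_1\oplus\cdots\oplus S_s$ and $E=E_1\times\cdots\times E_s$, with $N$ acting componentwise. By Lemma~\ref{affine}~(b), $p^s$ divides $|b^N|$, so $s\leq e$. A prime $r\leq s$ other than $p$ divides $p^{r-1}-1$, so it does not divide $m$. Hence $m$ is coprime to $|H:\norm H{T_i}|$, which is $s$, and $\norm H{T_i}$ is transitive on $X$.

Finally, take $c\in C\setminus A$, and choose $i$ such that $a$ and $a^c$ have different images in $X_i$. The group $G=\norm H{T_i}/\cent H{T_i}$, with $S_i,E_i,X_i,Y_i$, has the required properties, where $u,u',v,v'$ are the images of $a,a^c,b,b^c$.
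\end{proof}

In the situation of Proposition~\ref{reduction}, for all $x\in X$ and $y\in Y$, we have a factorization $T=T_xT_y$ by proper subgroups of coprime indices. Moreover $p$ divides $|T:T_y|$, and $|X|$ is odd. The next lemma is an affine version of the argument in~\cite[Lemmas~2.2 and~2.5]{DGPS}.

\begin{lemma}\label{duality}
In this situation, let $U=S/W$ be an irreducible quotient of the $kT$-module $S$ in which $x\in X$ has non-zero image, and let $y\in Y$. Suppose that $U^*\cong U^\sigma$ for some $\sigma\in\Aut(T)$. Then some $\Aut(T)$-conjugate $A$ of $T_x$ has a normal subgroup of index $p$ containing $A\cap T_y$.
\end{lemma}
\begin{proof}
Some such conjugate $A$ fixes a non-zero $z\in U^*$, and $T=AT_y$ by coprimality. Define $\varphi(g)=z(y^g-y+W)$ for $g\in A$. This is a homomorphism from $A$ to the additive group of $k$, trivial on $A\cap T_y$. Since $y^A=y^T$, the vectors $y^g-y+W$ span a submodule of $U$. This submodule is non-zero by Lemma~\ref{affine}~(b). So $\varphi\neq0$.
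\end{proof}

If $T$ is alternating or classical, then a suitable $\sigma$ exists for every irreducible module, by~\cite[Theorem~2.1 and Lemma~2.4]{DGPS}.

\section{Factorizations of alternating and classical groups}\label{secfact}

We need two known facts. First, let $Q$ be a Sylow $2$-subgroup of a simple group $T$. By~\cite{Kon}, $\norm TQ=Q$ if $T$ is $\Alt(d)$ with $d\geq7$, or $\PSL_5(2)$, or $\PSL_4(3)$, or an orthogonal group of dimension at least $7$ over $\mathbb F_3$. If $T=\PSp_4(3)$, then $|\norm TQ:Q|=3$.

Second, let $T$ be of Lie type in characteristic $\ell$, and let $A$ contain a Sylow $\ell$-subgroup of $T$. If $P$ is minimal among the parabolic subgroups containing $A$, then $O^{\ell'}(P)\leq A$. This is a standard consequence of Tits' lemma~\cite[(1.6)]{Seitz}.

\begin{lemma}\label{list}
Let $T$ be an alternating or classical simple group, with proper subgroups $A$ and $B$ of coprime indices $m$ and $n$. Suppose that $p\mid n$, that $(p,m,n)$ is not exceptional, and that $A$ has a normal subgroup $A_0$ of index $p$ containing $A\cap B$. Then one of the following holds.
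\begin{enumerate}
\item[(i)] $T=\PSL_d(q)$ is as in line~$5$ of Table~\ref{table}, $p\mid q-1$, and $A$ is the stabilizer of a point or of a hyperplane.
\item[(ii)] $T=\PSL_2(q)$ with $q\equiv3\pmod4$ and $q=11$ or $q\geq47$. Here $p=2$, $A$ is dihedral of order $q+1$, and $B$ is a Borel subgroup.
\item[(iii)] $T=\PSL_2(11)$, $p=3$, $A\cong\Alt(4)$, and $B$ is a Borel subgroup.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose maximal subgroups $M\geq A$ and $N\geq B$. As $m$ is odd, $(T,M,N)$ appears in Table~\ref{table}, and $A$ contains a Sylow $2$-subgroup $Q$ of $T$. If $p$ is odd, then $p$ divides $|\norm TQ:Q|$ by the Frattini argument.

\case{lines 1--4}Here $p=2$. In line~3, if the blocks of $M$ have size $c$, then $|T:M|=\prod_{j=1}^{d/c}\binom{jc-1}{c-1}$. The factor $\binom{d-1}{c-1}$ is not coprime to $d-1$, and $d$ is a power of $2$ dividing $n$, so~(E1) holds. In line~4 we have $3\mid m$ and $4\mid n$, so again~(E1) holds. In line~2, $45$ divides $|B|$, so $B=N$ and $n$ is odd, a contradiction.

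In line~1, $M$ is perfect, so $A<M$. Then $A$ and $B\cap M$ have coprime indices $m/d$ and $n$ in $M=\Alt(d-1)$. As $d-1$ is even, this factorization falls under line~3 or~4, and~(E1) holds.

\case{$T=\PSL_5(2)$, lines 13--14 with $q=3$, and lines 15--17}For $\PSL_5(2)$ we have $p=2$, $31\mid m$ and $2^5\mid n$. In the other cases $3\mid m$ and $4\mid n$, so $p\neq3$ and hence $p=2$. Thus~(E1) always holds.

\case{lines 7--9}In line~9, $|M:A|$ is odd and coprime to $q+1$, and $A\neq M$ as $M$ is perfect. This forces $q=11$ and $A\cong\Alt(4)$. So $p=3$ and $55$ divides $|B|$, and we have~(iii).

In lines~7 and~8, $A$ has no quotient of odd prime order. Indeed, its subgroup $Q$ is self-normalizing if $M=\Sym(4)$, and $A$ is dihedral otherwise. So $p=2$. Now $q=7$ gives~(E1) and $q=23$ gives~(E2), so we are in line~7. Since $|N|=q(q-1)/2$ divides $m$, we get $B=N$ and $A=M$. As $4\mid n$, we have $3\nmid m$, so $q\equiv11\pmod{12}$. This gives~(ii).

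\case{line 5, with $T\neq\PSL_5(2)$}The defining characteristic $\ell$ divides $n$, so $A$ contains a Sylow $\ell$-subgroup. Let $P\leq M$ be minimal among the parabolic subgroups containing $A$. Each maximal parabolic subgroup containing $P$ has index coprime to $|T:N|$. So by the table, either $P=M$, or $d\geq3$ and $P$ is the stabilizer of an incident point-hyperplane pair.

In the second case, the stabilizer in $N$ of a point is transitive on the hyperplanes through that point. This is false. If $N$ is symplectic, that stabilizer fixes one of these hyperplanes. If $N$ has type $\GL_{d/s}(q^s)$ with $s<d$, it fixes the $\mathbb F_{q^s}$-span of the point, which lies in some but not all of them. If $s=d$, its order is at most $d<(q^{d-1}-1)/(q-1)$.

So $P=M$, and $|M:A|$ divides $q-1$. Every prime divisor of $q-1$ divides $|T:N|$, so $A=M$. As $|M:M'|$ divides $q-1$, we have~(i).

\case{lines 10--12}Choose $P$ as before. The table gives $P=M$, except possibly for $P=P_{s-1}\cap P_s$ in line~12. In that case $|M:P|=(q^s-1)/(q-1)$ divides $|T:N|$, a contradiction. So $A$ contains $M_0=O^{2'}(M)$, which is perfect and has index $q-1$ in $M$. Hence $M_0\leq A_0$ and $q\geq4$.

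Let $L$ be the last term of the derived series of $N$. It is $\mathrm{SU}_{2s-1}(q)$, $\Omega^-_{2s}(q)$ or $\Sp_{2s-2}(q)$, respectively. If $L\not\leq B$, then $L\cap M$ and $L\cap B$ give a coprime factorization of $L/{\bf Z}(L)$. By the table, this requires $s=3$ and $L=\Omega_6^-(q)\cong\PSU_4(q)$, with $L\cap B$ in a subgroup $N_1$. But then $q^2+1$ divides both $n$ and $|T:M|$. So $L\leq B$.

Let $W$ be the $s$-dimensional subspace stabilized by $M$. Choose a hyperbolic pair $w,w'$ with $w\in W$. In lines~10 and~12 take it perpendicular to the point fixed by $N$; in line~11 take it singular for the quadratic form fixed by $N$. For $\lambda\in\mathbb F_q^*$, let $h_\lambda$ multiply $w$ by $\lambda$ and $w'$ by $\lambda^{-1}$, and fix $\langle w,w'\rangle^\perp$ pointwise. Then $h_\lambda\in L\cap M$, and $h_\lambda$ has determinant $\lambda$ on $W$. So these elements form a complement to $M_0$ in $M$. Therefore $A=M_0(A\cap B)\leq A_0$, a contradiction.

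\case{lines 13--14 with $q>3$}Here $M$ stabilizes a non-singular point $\langle x\rangle$. The stabilizer $L$ of the vector $x$ has index $2$ in $M$, and is $\Omega_{2s}^-(q)$ or $\Omega_{2s-1}(q)$. The group $L/{\bf Z}(L)$ does not occur in the table, so $L\leq A$. Hence $A=M$ and $A_0=L$.

Now $B$ contains a Sylow subgroup for the defining characteristic $\ell$. The argument of the previous case, with the two factors interchanged, gives $O^{\ell'}(N)\leq B$. This subgroup has odd index $(q-1)/2$ in $N$, so $B$ contains every involution of $N$.

Let $W$ be the subspace stabilized by $N$. As $M$ is transitive on the $T$-images of $W$, there is $w\in W$ not perpendicular to $x$. Then $\Pi_1=\langle x,w\rangle$ is a hyperbolic plane. Choose a hyperbolic plane $\Pi_2\leq\Pi_1^\perp$ containing a non-zero vector of $W$. Let $g$ act as $-1$ on $\Pi_1\oplus\Pi_2$ and trivially on its perpendicular space. Then $g$ has determinant $1$ and square spinor norm, so $g\in T$. It stabilizes $W$ and negates $x$. Thus $g\in(A\cap B)\setminus A_0$, a contradiction.
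\end{proof}

\section{Proof of Theorem~\ref{main}~(b)}\label{secend}

We begin with a counting lemma. It is modelled on the familiar entropy proof of the edge-isoperimetric inequality for the cube.

\begin{lemma}\label{entropy}
Let $Y_1,Y_2$ be finite subsets of an affine space over a $k$-vector space $U$. Let $w_1,\ldots,w_s\in U$ be linearly independent, and put $W_j=\langle w_1,\ldots,w_j\rangle$ and $W_0=0$. Suppose that for each $j$ there is a random pair $(y,y')$, with $y$ uniform on $Y_1$ and $y'$ uniform on $Y_2$, such that $y'-y\in w_j+W_{j-1}$ with probability at least $\pi_j$. Then
\[
\sum_{j=1}^s\pi_j\leq\log_2|Y_1\cup Y_2|.
\]
If $Y_1=Y_2$ and $p$ is odd, then $\sum_j\pi_j\leq\frac34\log_2|Y_1|$.
\end{lemma}
\begin{proof}
Let $z$ be distributed according to the average of the uniform distributions on $Y_1$ and $Y_2$. Let $h_j$ be the entropy, in bits, of $z+W_{j-1}$ conditional on $z+W_j$. By the chain rule, $\sum_jh_j\leq\log_2|Y_1\cup Y_2|$.

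Fix $j$. In each coset $Q$ of $W_j$, choose a coset $Q^*$ of $W_{j-1}$ that is most likely to contain $z$. Call a point \emph{bad} if it lies in no $Q^*$, and let $\beta$ be the probability that $z$ is bad. A distribution with largest probability $\mu$ has entropy at least $2(1-\mu)$. To see this, bound the entropy below by $\log_2(1/\mu)$ if $\mu\leq1/2$, and by the binary entropy of $\mu$ otherwise. So $h_j\geq2\beta$. If $y'-y\in w_j+W_{j-1}$, then $y$ or $y'$ is bad. Hence $\pi_j\leq2\beta\leq h_j$.

Now let $Y_1=Y_2$ and let $p$ be odd. Let $\beta_\pm$ be the probability that $z$ lies in some $Q^*\pm w_j$. Then $\beta_++\beta_-\leq\beta$. If $y'-y\in w_j+W_{j-1}$ and $y$ is not bad, then $y'$ lies in some $Q^*+w_j$. So $\pi_j\leq\beta+\beta_+$, and similarly $\pi_j\leq\beta+\beta_-$. Hence $\pi_j\leq\frac32\beta\leq\frac34h_j$.
\end{proof}

For the rest of this section we assume that Theorem~\ref{main}~(b) is false, and we keep the notation of Proposition~\ref{reduction}. By Table~\ref{table} and Lemmas~\ref{duality} and~\ref{list}, either $T$ is $M_{11}$, $M_{23}$ or $M_{24}$, or one of the conclusions of Lemma~\ref{list} holds for $A=T_x$ and $B=T_y$, for all $x\in X$ and $y\in Y$. We rule these out in turn.

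The \emph{heart} of a permutation module is the module of functions with sum zero, taken modulo any constant functions it contains. The facts we use about hearts of doubly transitive groups are in~\cite{Mortimer}.

\begin{proposition}
Conclusion~{\rm(i)} of Lemma~\ref{list} does not occur.
\end{proposition}
\begin{proof}
Since $|X|$ is odd, $G\cap\mathrm{P\Gamma L}_d(q)$ is transitive on $X$. So we may assume that $T_u$ and $T_{u'}$ are the stabilizers of points $\omega$ and $\omega'$ of the projective space $\Omega$. Put $m_0=|\Omega|$. As $p\nmid qm_0$, the permutation module $k\Omega$ is the direct sum of the constants and an irreducible module $U$. Let $\delta_\alpha$ be the image in $U$ of $\alpha\in\Omega$. Any $m_0-1$ of these vectors are linearly independent.

Pass to an irreducible $kT$-quotient of $S$ in which $u$ and $u'$ remain distinct. This quotient is $U$, and now $u=\mu\delta_\omega$ and $u'=\mu'\delta_{\omega'}$ for some $\mu,\mu'\in k$. By symmetry we may assume that $\mu\neq0$. Let $Y_1$ and $Y_2$ be the $T$-orbits of the images of $v$ and $v'$.

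Take distinct points $\omega_1,\ldots,\omega_{m_0-1}$. For each $j$, choose $g\in T$ uniformly subject to $\omega^g=\omega_j$. By coprimality, $T_\omega$ is transitive on $Y_1$ and on $Y_2$, so $y=v^g$ and $y'=v'^g$ are uniform on these sets. Also $y'-y=\mu\delta_{\omega_j}-\mu'\delta_{\omega'^g}$. If $\omega\neq\omega'$, then $\omega'^g$ is uniform on $\Omega\setminus\{\omega_j\}$. So Lemma~\ref{entropy} applies with $w_j=\mu\delta_{\omega_j}$ and $\pi_j=(j-1)/(m_0-1)$. If $\omega=\omega'$, it applies with $w_j=(\mu-\mu')\delta_{\omega_j}$ and $\pi_j=1$. In both cases
\begin{equation}\label{bound}
(m_0-2)/2\leq\log_2|Y_1\cup Y_2|.
\end{equation}

Suppose that $d\geq4$. Since $|Y_1\cup Y_2|<2q^{d^2-1}$, we get $q^{d-1}<4+2(d^2-1)\log_2q$. This is false, because $q\geq3$, and $q\geq4$ if $d=4$.

So $d\leq3$. By the table, $T_v$ lies in the normalizer $N$ of a Singer cycle $Z$, and coprimality gives $\gcd(d,q-1)=1$ and $Z\leq T_v$. As $Z$ is regular on $\Omega$, it fixes no non-zero vector of $U$. So $v$ is the only fixed point of $Z$, and $T_v=N$. The same applies to $v'$. Hence $Y_1=Y_2$, and this set has size $q(q-1)/2$ if $d=2$, and $q^3(q^2-1)(q-1)/3$ if $d=3$. Now~\eqref{bound} leaves only $\PSL_2(4)$, $\PSL_2(8)$ and $\PSL_3(3)$.

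For $\PSL_2(8)$ we have $p=7$ and $3\mid m$, so~(E1) holds. The other two groups have outer automorphism group of order $2$, so $X$ is a $T$-orbit. Thus $\mu=\mu'$, $\omega\neq\omega'$ and $v'=v+\mu(\delta_\omega-\delta_{\omega'})$.

For $\PSL_2(4)$ we have $p=3$. The orbit of $(\omega,\omega')$ under $N=D_{10}$ has length $10$. This gives $10$ distinct points of $Y_1$, whereas $|Y_1|=6$.

For $\PSL_3(3)$ we have $p=2$. Join distinct $\alpha,\beta\in\Omega$ if $v+\mu(\delta_\alpha+\delta_\beta)\in Y_1$. This graph is invariant under $N=13{:}3$, so its valency $\kappa$ is $6$ or $12$. Now $\kappa+1$ is the number of pairs in $u^T\times Y_1$ with sum $u+v$. As $T$ is transitive on $u^T\times Y_1$, this number divides $|T|$, so $\kappa=12$. Hence $Y_1$ is invariant under all the translations $\mu(\delta_\alpha+\delta_\beta)$. These generate a group of order $2^{12}$, whereas $|Y_1|=144$.
\end{proof}

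\begin{proposition}
Conclusions~{\rm(ii)} and~{\rm(iii)} of Lemma~\ref{list} do not occur.
\end{proposition}
\begin{proof}
By Lemma~\ref{affine}~(a), each Borel subgroup of $T$ fixes at most one point of $E$. So we may identify the $G$-set $Y$ with the projective line. As $p\mid q+1$ and $\cent ST=0$, the $kG$-module $S$ is a quotient of the heart $\mathcal H$ of $kY$. The group $A=T_u$ is regular on $Y$. So sending the class of a function $f$ to the map $g\mapsto f^g-f$ embeds $\cent{\mathcal H}A$ in $\Hom(A,k)$.

\case{(iii)}Here $\mathcal H$ is irreducible, so $S=\mathcal H$. The level sets of the function $u$ are the three orbits of $O_2(T_u)$, and likewise for $u'$. Since $u-u'=v'-v$ is constant off $\{v,v'\}$, the function $u'$ is constant on one of the orbits of $O_2(T_u)$. So this $4$-set is also an orbit of $O_2(T_{u'})$. No element of order $3$, $5$ or $11$ stabilizes a $4$-set, so $O_2(T_u)=O_2(T_{u'})$. But then $v'-v$ is constant on each of the three orbits, which is absurd.

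\case{(ii)}As a $kT$-module, $\mathcal H$ is the direct sum of two non-isomorphic irreducible modules of dimension $(q-1)/2$. So $S$ is isomorphic to a $kG$-submodule of $\mathcal H$.

We first show that $X$ is a $T$-orbit. By the Frattini argument, $G=T\norm GA$. An element of odd order in $\norm GA$ normalizes the cyclic subgroup of index $2$ in $A$, so it acts trivially on the four-group $A/A'$. Hence it acts trivially on $\Hom(A,k)$, and fixes $u$. So $|G:TG_u|$ is a power of $2$. It divides $|X|$, so it is $1$.

Pass to an irreducible $kT$-quotient $U$ of $S$ in which $u$ and $u'$ remain distinct. Then still $|Y|=q+1$, and $|X|\leq q(q-1)/2$. Write a Borel subgroup as $RK$, with $R$ normal of order $q$ and $K$ cyclic of odd order $(q-1)/2$. Each non-trivial character of $R$ occurs once in $\mathcal H$, and those occurring in $U$ form a regular $K$-orbit. So $\dim\cent UK=1$. Also, as $-1$ is not a square in $\mathbb F_q$, exactly one of $\psi$ and $\psi^{-1}$ occurs in $U$ for each non-trivial character $\psi$ of $R$.

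\smallskip
\emph{Claim 1: $T_{u+v}$ has odd order.} Suppose that an involution $c$ fixes $u+v$. Then $v^c\neq v$, and $t=v-v^c$ equals $u^c-u$. We may take $K=T_v\cap T_{v^c}$. This group fixes $t$ and is normalized by $c$. Averaging over $K$ gives $t=\bar u^c-\bar u$ with $\bar u\in\cent UK$. But $c$ acts trivially on this one-dimensional space, so $t=0$, a contradiction.

\smallskip
\emph{Claim 2: no non-empty subset $F\subseteq Y$ of even size at most $8$ has sum zero.} This is the square root bound for quadratic residue codes~\cite[Chapter~16]{MS}; we recall the argument. We may assume that $F$ contains the point $\infty$ fixed by $R$. Write $F\setminus\{\infty\}=\{0^g\mid g\in F_0\}$ with $F_0\subseteq R$, and put $f=\sum_{g\in F_0}g$ and $f^*=\sum_{g\in F_0}g^{-1}$ in $\mathbb F_2R$.

The difference of the points $0$ and $\infty$ generates $U$ as a $kR$-module. So if $F$ has sum zero, then $\psi(f)=0$ for every $\psi$ occurring in $U$. Hence every non-trivial character vanishes on $ff^*$. As $|F_0|$ is odd, we get $ff^*=\sum_{g\in R}g$. So $q-1\leq7\cdot6$, and $q=11$. But $\psi^2(f)=\psi(f)^2$, and $2$ is a primitive root modulo $11$. So every non-trivial character vanishes on $f$, and $F_0=R$, a contradiction.

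\smallskip
For $x\in X$, define a graph $\Gamma_x$ on $Y$ by joining distinct $y,y'$ if $x+(y-y')\in X$. Since $T$ is transitive on $X\times Y$, all these graphs are regular of valency $\kappa=|T_{u+v}:T_u\cap T_v|-1$. By Claim~1 and the relation $u+v=u'+v'$, the number $\kappa$ is even and positive. Put $\nu=q+1$. Each graph has $\varepsilon=\kappa\nu/2$ edges.

Fix $x$. Let $f$ be an edge of $\Gamma_x$, and let $x_f\in X$ be obtained by adding its two points to $x$. Then $f$ is also an edge of $\Gamma_{x_f}$, so $\Gamma_{x_f}$ has $\varepsilon-2\kappa+1$ edges $f'$ disjoint from $f$. Adding the four points of $F=f\cup f'$ to $x$ gives an element of $X$. A given set $F$ arises from at most $\eta(F)$ pairs $(f,f')$, where $\eta(F)$ is the number of edges of $\Gamma_x$ inside $F$. By Claim~2, distinct sets of size $0$, $2$ or $4$ give distinct elements of $X$. So
\[
|X|\geq1+\varepsilon+\sum_{(f,f')}\frac1{\eta(f\cup f')}.
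\]

If $\kappa\geq4$, then $\varepsilon\geq2\nu$ and $\varepsilon-2\kappa+1\geq2\nu-7$. As $\eta\leq6$, we get $|X|\geq1+(2\nu^2-\nu)/3$.

Let $\kappa=2$, and fix $f$. At most two points outside $f$ are adjacent to $f$ in $\Gamma_x$, and they lie on at most four of the $\nu-3$ edges $f'$. For all other $f'$ we have $\eta(f\cup f')\leq2$. Moreover $\eta(f\cup f')\leq4$ always, with equality for at most one $f'$. So $f$ contributes at least $(\nu-3)/2-3/4$ to the sum, and $|X|\geq1+\nu(\nu-3)/2+\nu/4$.

In both cases $|X|>1+\nu(\nu-3)/2=q(q-1)/2$, a contradiction.
\end{proof}

\begin{proposition}
The group $T$ is not $M_{11}$, $M_{23}$ or $M_{24}$.
\end{proposition}
\begin{proof}
Here $G=T$. Passing to a quotient in which $u$ and $u'$ remain distinct, we may assume that $S$ is irreducible. Put $A=T_u$ and $B=T_v$. Then $S$ is a composition factor of the permutation modules on the cosets of $A$ and of $B$. We use~\cite{ATLAS} for subgroups and ordinary characters, and~\cite{JLPW} for Brauer characters.

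In each case, coprimality forces $A$ to be one of the subgroups $M$ in lines~18--20 of Table~\ref{table}. None of these has a quotient of odd prime order. So by Lemma~\ref{duality}, \emph{if $p$ is odd then $S$ is not self-dual}.

\case{$T=M_{24}$}The order of $B$ is divisible by $7\cdot11\cdot23$, so $B=M_{23}$ and $p\in\{2,3\}$. If $p=2$, then~(E2) holds. If $p=3$, then $S$ is the irreducible heart on $24$ points, which is self-dual.

\case{$T=M_{11}$}The permutation character of $T$ on $X$ is $1+10$ or $1+10+44$, according as $A=M_{10}$ or $A=M_9.2$. If $p$ is odd, the only non-self-dual possibility has $p=3$, $A=M_9.2$ and $\dim S=5$. The two modules of this dimension are realized over $\mathbb F_3$. The orbit lengths on their non-zero vectors are $22,220$ and $110,132$ (see~\cite{Liebeck}). So $A$, which has odd index, fixes no non-zero vector, a contradiction.

So $p=2$. If $A=M_9.2$, then $5\mid m$. As~(E1) fails, $16\nmid n$, so $B=\PSL_2(11)$. Thus for both choices of $A$, the module $S$ is the unique irreducible module of dimension $10$. This is the heart on $11$ points and also the heart on $12$ points.

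By Shapiro's lemma, $H^1(T,S)\cong\Hom(M_{10},k)$ has dimension $1$. So, after rescaling $S$, we may identify $E$ with the space of functions on $12$ points having sum $1$, modulo constants. A Sylow $11$-subgroup fixes no non-zero vector of $S$, so its only fixed point in $E$ is one of the $12$ basis vectors. Hence $v$ and $v'$ are basis vectors, and the stabilizer of $t=v'-v$ has order $7920/66=120$.

On the other hand, $u$ and $u'$ are each represented by a function on the $11$ points with support of size at most $2$. So $t=u-u'$ has a unique representative with support $\Delta$ of size at most $4$, and $T_t$ stabilizes $\Delta$. An element of order $5$ in $T_t$ fixes just one of the $11$ points, so $|\Delta|=1$. Then $T_t=M_{10}$ has order $720$, a contradiction.

\case{$T=M_{23}$}Here $|T:A|$ is $23$ or $253$, and $40320$ divides $|T:B|$. Suppose that $p=2$. As~(E2) fails, $A=M_{22}$. So $S$ has dimension $11$ and is realized over $\mathbb F_2$. In any affine $T$-space over the $\mathbb F_2$-form of $S$, the subgroup $23{:}11$ fixes a point, because it has odd order. This subgroup is maximal of index $40320>2^{11}$, so $T$ fixes that point. Hence $H^1(T,S)=0$, contrary to Lemma~\ref{affine}~(b).

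So $p$ is odd. The permutation character on $X$ is $1+22$ or $1+22+230$. The only non-self-dual possibility has $p=3$, $|X|=253$ and $\dim S=104$. Then $T_v$ and $T_{v'}$ are conjugates of $23{:}11$. By Lemma~\ref{affine}~(a), $v$ and $v'$ lie in the same orbit $Y_1$, of length $40320$.

The orbital graph $\Gamma$ on $X$ containing $(u,u')$ is one of four rank $3$ graphs. Its valency and least eigenvalue $(\kappa,\theta)$ are $(42,-2)$, $(210,-20)$, $(112,-26)$ or $(140,-3)$. In all cases $\theta>-\kappa/4$. Choose a basis $w_1,\ldots,w_{104}$ of $S$ from $X$, and let $\varepsilon$ be the number of edges of $\Gamma$ inside it. Evaluating the adjacency form on the indicator function of the basis gives
\[
2\varepsilon\geq\kappa\,\frac{104^2}{253}+\theta\Bigl(104-\frac{104^2}{253}\Bigr),
\qquad\text{so}\qquad \frac\varepsilon\kappa>13 .
\]

For each $j$, choose $g\in T$ uniformly subject to $u^g=w_j$. Then $v^g$ and $v'^g$ are uniform on $Y_1$. Also $v'^g-v^g=w_j-u'^g$, where $u'^g$ is a uniform neighbour of $w_j$. So Lemma~\ref{entropy} applies, with $\kappa\pi_j$ equal to the number of neighbours of $w_j$ among $w_1,\ldots,w_{j-1}$. It gives $\varepsilon/\kappa\leq\frac34\log_240320<12$, a contradiction.
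\end{proof}

This completes the proof of Theorem~\ref{main}~(b).

\section{Coprime factorizations with a factor of odd index}\label{sectable}

All factorizations of a non-abelian simple group by two maximal subgroups of coprime indices are listed in~\cite[Table~1]{DGPS}, which is derived from the work of Liebeck, Praeger and Saxl~\cite{LPS}. We use that list in the following form.

\begin{theorem}[\cite{DGPS}]
Let $M$ and $N$ be maximal subgroups of coprime indices in a non-abelian simple group $T$, with $|T:M|$ odd. Then, up to isomorphism, $(T,M,N)$ appears in Table~\ref{table}.
\end{theorem}

We have only ordered the two factors by the parity of their indices, and removed repetitions using $\Alt(5)\cong\PSL_2(4)$, $\PSL_3(2)\cong\PSL_2(7)$, $\PSL_4(2)\cong\Alt(8)$, $\PSU_4(2)\cong\PSp_4(3)$, and $\PSL_4(q)\cong\Omega_6^+(q)$ for $q\equiv3\pmod4$. Both indices are odd only for $\Alt(7)$. As in~\cite{LPS}, $P_i$ denotes a maximal parabolic subgroup and $N_1$ the stabilizer of a non-singular point. We do not claim that every entry has coprime indices.

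\begin{table}[!ht]
\footnotesize
\begin{tabular}{|r|c|c|c|l|}\hline
&$T$&$M$&$N$&Remark\\\hline
1&$\Alt(d)$&$\Alt(d-1)$&transitive&$d\geq7$ an odd prime power\\
2&$\Alt(7)$&$\PSL_3(2)$&$\Alt(6)$&\\
3&$\Alt(d)$&imprimitive&$\Alt(d-1)$&$d\geq8$ a power of $2$\\
4&$\Alt(8)$&$\mathrm{AGL}_3(2)$&intransitive&\\\hline
5&$\PSL_d(q)$&$P_1$, $P_{d-1}$&type $\GL_{d/s}(q^s)$, or&$d$ a power of a prime $s$,\\
&&&$\Sp_d(q)$ if $4\mid d$&$q$ even if $s=2$, $d\geq5$ if $q=2$\\
6&$\PSL_5(2)$&$P_2$, $P_3$&$31{:}5$&\\
7&$\PSL_2(q)$&$D_{q+1}$&$P_1$&$q\equiv3\pmod4$\\
8&$\PSL_2(q)$&$\Sym(4)$&$P_1$&$q\in\{7,23\}$\\
9&$\PSL_2(q)$&$\Alt(5)$&$P_1$&$q\in\{11,19,29,59\}$\\\hline
10&$\PSU_{2s}(q)$&$P_s$&$N_1$&$s\geq2$ a power of $2$, $q$ even,\\
&&&&$(s,q)\neq(2,2)$\\
11&$\Sp_{2s}(q)$&$P_s$&$\mathrm O^-_{2s}(q)$&$s\geq3$ odd, $q$ even\\
12&$\Omega^+_{2s}(q)$&$P_{s-1}$, $P_s$&$N_1$&$s\geq5$ odd, $q$ even\\\hline
13&$\Omega_{2s+1}(q)$&$N_1^-$&$P_s$&$s\geq3$ odd, $q\equiv3\pmod4$\\
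14&$\Omega^+_{2s}(q)$&$N_1$&$P_{s-1}$, $P_s$&$s\geq3$ odd, $q\equiv3\pmod4$\\
15&$\PSp_4(3)$&$2^4.\Alt(5)$&$P_1$, $P_2$&\\
16&$\Omega_7(3)$&$\Sp_6(2)$, $2^6.\Alt(7)$&$P_3$&\\
17&$\mathrm P\Omega_8^+(3)$&$\Omega_8^+(2)$&$P_1$, $P_3$, $P_4$&\\\hline
18&$M_{11}$&$M_{10}$, $M_9.2$&$\PSL_2(11)$&\\
19&$M_{23}$&$M_{22}$, $M_{21}.2$, $2^4.\Alt(7)$&$23{:}11$&\\
20&$M_{24}$&$2^6.3.\Sym(6)$&$M_{23}$&\\\hline
\end{tabular}
\caption{Coprime factorizations $T=MN$ by maximal subgroups, with $|T:M|$ odd}\label{table}
\end{table}

\end{document}
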